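\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\bX{\mathbf{X}}
\def\hn{\widehat{n}}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\def\sm{\mathsf{m}}
\def\sq{\mathsf{q}}
\def\sr{\mathsf{r}}

\title{\bf Stochastic dynamics of coexisting adaptive traits\\ and recombining neutral markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

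\begin{abstract}
We study how neutral diversity along a recombining genome responds to adaptation, when population size and selection both result from competition. Individuals carry a selected trait and finitely many neutral loci. For one completely linked locus, trait mutations of probability $K^{-2}$ and no coexistence of traits, Billiard, Ferri\`ere, M\'el\'eard and Tran proved that the population converges to the Substitution Fleming-Viot Process as the carrying capacity $K$ grows. They left recombination as an open problem. We obtain the limit for any number of loci, any recombination scheme, from complete linkage to free recombination, any number of coexisting traits, and any trait mutation probability $o(1/(K\log K))$. The genome breaks into linkage groups. The group of the trait follows interacting Fleming-Viot processes, one for each resident trait. Every other group follows a single Fleming-Viot process shared by all traits, and undergoes a partial sweep at each invasion. The effective population size and the amplitude of the sweeps are explicit, and involve the ecological equilibrium and the mating preferences. The proof also gives the limiting genealogy of a sample.
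\end{abstract}

\section{Introduction}

Neutral variation keeps a record of past adaptation. When a favorable mutation spreads, the neutral alleles of its first carrier spread with it, until recombination separates them. This is the hitchhiking effect of Maynard Smith and Haigh \cite{MSH}. Its recurrent form was studied by Kaplan et al.\ \cite{KHL} and Gillespie \cite{Gil}. Durrett and Schweinsberg \cite{DS} proved that in a Moran model it leads to coalescents with multiple mergers, and Coop and Ralph \cite{CR} derived approximations for sweeps that stop before fixation. In these works the population size and the action of selection are prescribed.

In adaptive dynamics both are produced by ecological interactions. When mutations are rare, a large population jumps between ecological equilibria. This gives the Trait Substitution Sequence (Metz et al.\ \cite{Metz}, Champagnat \cite{Ch}) and, when traits may coexist, the Polymorphic Evolution Sequence (Champagnat and M\'el\'eard \cite{CM}). Billiard et al.\ \cite{BFMT} added a neutral marker and proved convergence to the Substitution Fleming-Viot Process (SFVP), in which the marker distribution diffuses between substitutions and collapses to a Dirac mass at each of them. Their theorem requires complete linkage, a trait mutation probability $K^{-2}$, where $K$ scales the population size, and the fixation of every invading trait. They outline an extension to coexisting traits, later used for inference in clonal populations by Lepers et al.\ \cite{Lep}, and they raise recombination as an open problem.

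The closest results on that problem concern one sweep. Smadi \cite{Sm} computed the frequency of a neutral allele after a mutant has replaced a monomorphic resident, and showed that the critical recombination probability is of order $1/\log K$. Brink-Spalink and Smadi \cite{BS} obtained the joint genealogy of two neutral loci in this setting. These results cover a period of order $\log K$, with two traits and no marker mutation.

\medskip
In this article, we determine the long-term dynamics with recombination, and we lift the other two restrictions of \cite{BFMT} at the same time. The marker has any finite number of loci, whose recombination probabilities may have different orders of magnitude. Any number of traits may coexist at a stable equilibrium. The trait mutation probability need only be $o(1/(K\log K))$, the usual condition under which invasions do not overlap.

From a biological point of view, coexistence and recombination interact. Recombination moves neutral genes between traits, as migration moves them between demes (Hudson and Kaplan \cite{HK}). If $T_K$ is the time scale of observation, there are then two critical recombination probabilities, $1/T_K$ and $1/\log K$. Up to the first, each trait keeps its own marker distribution. Beyond it all traits share one distribution, in which each is weighted by a reproductive value. An invasion then replaces a fraction of the gene pool by copies of the marker of the first mutant. This fraction is the product of Smadi's factor and of the reproductive value of the mutant trait at the \emph{new} equilibrium. It vanishes beyond the second critical value.

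The proof differs from the martingale argument of \cite{BFMT}. We condition on the history of the traits and follow a sample backward in time, an idea which goes back to \cite{HK,KHL} and is used rigorously in \cite{BES,SD,Sm,BS}. The conditioned ancestry is a finite Markov chain with several time scales. We average its fast transitions, in the spirit of the strong migration limit (Nagylaki \cite{Nag}, M\"ohle \cite{Mo}). The resulting effective size has the form known for structured populations; see Forien et al.\ \cite{FSTT} for a general formula.

The model is described in Section \ref{sec:model}. The main theorem is stated and discussed in Section \ref{sec:thm}, where we also check its ecological assumption for the example of Dieckmann and Doebeli \cite{DD}. Section \ref{sec:proof} contains the proof. Estimates that involve only the traits are in the appendix.

\section{The stochastic model}\label{sec:model}

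Individuals are haploid. Each has a trait $x$ in a compact subset $\X$ of a Euclidean space, and a marker $u\in\U=\U_1\times\dots\times\U_L$, where the $\U_\ell$ are compact metric spaces. For $G\subset\{1,\dots,L\}$ we set $\U_G=\prod_{\ell\in G}\U_\ell$ and write $\pi|_G$ for the marginal of a measure $\pi$ on $\U_G$. The population at time $t$ is the finite measure
$$\nu^K_t=\frac1K\sum_{i\text{ alive at }t}\delta_{(x_i,u_i)}\in\mathcal M_F(\X\times\U),$$
and $N_x(t)$ is the number of individuals with trait $x$. Spaces of measures carry the weak topology.

\begin{hyp}[Life cycle]\label{H1}
The functions $b,d\geq0$ on $\X$ and $a,c>0$ on $\X^2$ are continuous.
\begin{itemize}
\item An individual with trait $x$ dies at rate $d(x)+K^{-1}\sum_{x'}c(x,x')N_{x'}$.
\item It becomes a mother at rate $b(x)$. The father is drawn among all living individuals, an individual with trait $x'$ having weight $a(x,x')$.
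\item The newborn has trait $x$ with probability $1-p_K$. Otherwise its trait is drawn from a probability kernel $m(x,dy)$ on $\X$, which has a density.
\item A set $S\subset\{1,\dots,L\}$ is drawn from a law $R_K$. The loci in $S$ are copied from the father, the others from the mother. The allele copied at locus $\ell$ is then modified by a Markov kernel $P_{K,\ell}$ on $\U_\ell$. All these choices are independent.
\end{itemize}
\end{hyp}

The population size is dominated by a Yule process, so $\nu^K$ is well defined. We regard the trait as a locus numbered $0$, which never belongs to $S$. For $\ell\neq\ell'$, let $\rho_K(\ell,\ell')$ be the probability that $S$ contains exactly one of $\ell$ and $\ell'$.

\begin{hyp}[Scales]\label{H2}
There is a time scale $T_K$ with the following properties.
\begin{enumerate}
\item[(i)] $T_K/\log K\to\infty$, \ $T_K/K\to\theta\in[0,\infty)$ \ and \ $Kp_KT_K\to\mu\in[0,\infty)$.
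\item[(ii)] For each $\ell$ there is a Feller semigroup $(P^\ell_t)$ on $\U_\ell$, with generator $A_\ell$, such that for all $\phi\in C(\U_\ell)$ and $T>0$,
$$\sup_{t\leq T}\big\|P_{K,\ell}^{\lfloor tT_K\rfloor}\phi-P^\ell_t\phi\big\|_\infty\to0.$$
\item[(iii)] The set $\{0,\dots,L\}$ is partitioned into \emph{linkage groups} $\{0\}\cup G_0,G_1,\dots,G_r$, where $G_0=\emptyset$ or $r=0$ is allowed. For loci in different groups, $T_K\rho_K(\ell,\ell')\to\infty$. Within groups,
$$T_K\,R_K(S\cap G_g=S')\to\gamma_g(S')\in[0,\infty),\qquad S'\in\mathcal S_g,$$
where $\mathcal S_0$ consists of the nonempty subsets of $G_0$ and, for $g\geq1$, $\mathcal S_g$ consists of the nonempty proper subsets of $G_g$.
\item[(iv)] For $g\geq1$, the probability $\rho^g_K=R_K(S\supset G_g)$ satisfies $\rho_K^g\log K\to\lambda_g\in[0,\infty]$.
\end{enumerate}
\end{hyp}

For $g\geq1$ and $\ell\in G_g$ we have $\rho^g_K=\rho_K(0,\ell)+O(1/T_K)$, so that $T_K\rho^g_K\to\infty$.

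\begin{rem}\label{rem:scales}
Conditions (iii) and (iv) do not restrict recombination. Since $\rho_K$ satisfies the triangle inequality, the relation $\rho_K(\ell,\ell')=O(1/T_K)$ is transitive, and by compactness every sequence $(R_K)$ satisfies them along a subsequence. Likewise, every sequence $p_K=o(1/(K\log K))$ satisfies (i) along a subsequence with $T_K=\min(K,1/(Kp_K))$. This is the shorter of the time scales of genetic drift and of trait mutation. Condition (ii) holds as soon as $T_K(P_{K,\ell}\phi-\phi)\to A_\ell\phi$ uniformly for all $\phi$ in a core of $A_\ell$ \cite[Theorem 1.6.5]{EK}.

The setting of \cite{BFMT} is the case $L=1$, $S=\emptyset$, $p_K=K^{-2}$, $T_K=K$, $c(x,y)=\eta(x)C(x-y)$. The mating rule of \cite{Sm,BS} is $a(x,x')=b(x')$. Other choices of $a$ describe assortative or disassortative mating.
\end{rem}

\section{Convergence to the polymorphic SFVP with recombination}\label{sec:thm}

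\subsection{Invasion fitness and effective parameters}

In the ecological time scale, the densities of a finite set of traits $\bx$ follow the Lotka-Volterra system
\begin{equation}\label{LV}
\dot n_x=n_x\Big(b(x)-d(x)-\sum_{x'\in\bx}c(x,x')n_{x'}\Big),\qquad x\in\bx.
\end{equation}
We call $\bx\neq\emptyset$ a \emph{stable community} if \eqref{LV} has an equilibrium $\hn(\bx)$ with positive coordinates at which all eigenvalues of the Jacobian matrix have negative real parts. This equilibrium is unique, and we set $\hn_z(\bx)=0$ for $z\notin\bx$. The invasion fitness of a trait $y$ is
$$f(y;\bx)=b(y)-d(y)-\sum_{x\in\bx}c(y,x)\hn_x(\bx).$$
The next assumption is essentially the one under which the Polymorphic Evolution Sequence is obtained in \cite{CM}.

\begin{hyp}[Invasion leads to a stable community]\label{H3}
There is a Borel family $\mathcal C$ of stable communities with the following property. For each $\bx\in\mathcal C$ and almost every $y$ with $f(y;\bx)>0$, there is $\bx'\in\mathcal C$, contained in $\bx\cup\{y\}$, such that:
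\begin{enumerate}
\item[(a)] every solution of the system \eqref{LV} for $\bx\cup\{y\}$, started close enough to $\hn(\bx)$ with $n_y>0$, converges to $\hn(\bx')$;
\item[(b)] $f(z;\bx')<0$ for every $z\in(\bx\cup\{y\})\setminus\bx'$.
\end{enumerate}
\end{hyp}

The assumption ``invasion implies fixation'' of \cite{BFMT} gives this property, with $\mathcal C$ the family of singletons $\{x\}$ such that $b(x)>d(x)$.

In a stable community $\bx$, a mother with trait $x$ mates with a father with trait $x'$ with probability
$$\kappa(x,x')=\frac{a(x,x')\hn_{x'}}{\sum_{z\in\bx}a(x,z)\hn_z}.$$
The matrix $Q(x,x')=b(x)(\kappa(x,x')-\ind_{x=x'})$ generates an irreducible Markov chain on $\bx$. Its invariant probability $\alpha=\alpha(\bx)$ is determined by
\begin{equation}\label{alpha}
\sum_{x\in\bx}\alpha_xb(x)\kappa(x,x')=\alpha_{x'}b(x'),\qquad x'\in\bx.
\end{equation}
We call $\alpha_x$ the \emph{reproductive value} of the trait $x$, and set $\alpha_z=0$ for $z\notin\bx$. The effective birth rate and the effective variance are
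\begin{equation}\label{eff}
\bar b=\sum_{x\in\bx}\alpha_xb(x),\qquad\bar\sigma=\sum_{x\in\bx}\alpha_x^2\,\frac{2b(x)}{\hn_x}.
\end{equation}

\subsection{Main theorem}

The limit has one marker distribution $F^i$ for each \emph{compartment} $i\in\mathcal I(\bx)=\bx\sqcup\{1,\dots,r\}$. A compartment has a group $g(i)$, a birth rate $\beta_i$ and a resampling rate $\sigma_i$:
$$(g(i),\beta_i,\sigma_i)=\begin{cases}\big(0,\ b(x),\ 2\theta b(x)/\hn_x\big)&\text{if }i=x\in\bx,\\ \big(g,\ \bar b,\ \theta\bar\sigma\big)&\text{if }i=g\in\{1,\dots,r\}.\end{cases}$$
We extend $\kappa$ to a stochastic matrix on $\mathcal I(\bx)$ by $\kappa(g,g)=1$. A test function on $\U_G$ is a product $\phi=\bigotimes_{\ell\in G}\phi_\ell$ with $\phi_\ell$ in the domain of $A_\ell$, and $A\phi=\sum_{\ell\in G}A_\ell\phi$.

\begin{defi}\label{def:FV}
The \emph{Fleming-Viot system} of $\bx$ is the continuous process $(F^i_t)_{i\in\mathcal I(\bx)}$, where $F^i_t$ is a probability on $\U_{G_{g(i)}}$, such that for each $i$, with $g=g(i)$, and each test function $\phi$,
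\begin{multline*}
M^i_t(\phi)=\langle F^i_t-F^i_0,\phi\rangle-\beta_i\int_0^t\langle F^i_s,A\phi\rangle\,ds\\
-\beta_i\sum_{S\in\mathcal S_g}\sum_j\gamma_g(S)\kappa(i,j)\int_0^t\big\langle F^i_s|_{G_g\setminus S}\otimes F^j_s|_S-F^i_s,\phi\big\rangle\,ds
\end{multline*}
is a martingale, with brackets
$$\langle M^i(\phi),M^j(\psi)\rangle_t=\ind_{i=j}\,\sigma_i\int_0^t\big(\langle F^i_s,\phi\psi\rangle-\langle F^i_s,\phi\rangle\langle F^i_s,\psi\rangle\big)ds.$$
\end{defi}

Existence and uniqueness in law are checked in Proposition \ref{prop:dual}.

\begin{defi}\label{def:limit}
The \emph{polymorphic SFVP with recombination} $(\bX_t,F_t)$ evolves as follows. While $\bX_t=\bx$, the process $F$ is the Fleming-Viot system of $\bx$. For each $z\in\bx$, a mutant $y$ with a mother of trait $z$ invades at rate
\begin{equation}\label{rate}
\mu\,b(z)\,\hn_z(\bx)\,\frac{[f(y;\bx)]_+}{b(y)}\,m(z,dy),
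\end{equation}
with $0/0=0$. The community then becomes the $\bx'$ of Assumption \ref{H3}. Independent markers $v^0\sim F^z$ and $v^g\sim F^g$, $1\leq g\leq r$, are drawn. Surviving residents $x$ keep their distribution $F^x$, the mutant receives $F^y=\delta_{v^0}$ if $y\in\bx'$, and for $g\geq1$,
\begin{equation}\label{jump}
F^g\ \longrightarrow\ (1-w_g)F^g+w_g\,\delta_{v^g},\qquad w_g=\alpha_y(\bx')\exp\Big(-\frac{\lambda_g\,b(y)}{f(y;\bx)}\Big).
\end{equation}
\end{defi}

The total rate \eqref{rate} is bounded, since $\sum_x\hn_x\leq\max b/\min c$. The process $\bX$ alone is the Polymorphic Evolution Sequence.

\begin{thm}\label{thm:main}
Let Assumptions \ref{H1}, \ref{H2} and \ref{H3} hold. Suppose that the set of traits present at time $0$ is $\bx_0\in\mathcal C$, and that $\nu^K_0\to\sum_{x\in\bx_0}\hn_x(\bx_0)\,\delta_x\otimes\pi_x$ in probability, for some probabilities $\pi_x$ on $\U$. Start the process of Definition \ref{def:limit} from
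$$\bX_0=\bx_0,\qquad F^x_0=\pi_x|_{G_0},\qquad F^g_0=\sum_{x\in\bx_0}\alpha_x(\bx_0)\,\pi_x|_{G_g}.$$
Then the finite dimensional distributions of $(\nu^K_{T_Kt},\,t>0)$ converge to those of
\begin{equation}\label{V}
V_t=\sum_{x\in\bX_t}\hn_x(\bX_t)\ \delta_x\otimes F^x_t\otimes F^1_t\otimes\dots\otimes F^r_t.
\end{equation}
Moreover, for every $T>0$, the occupation measure $\nu^K_{T_Kt}(dx,du)\,dt$ converges in law to $V_t(dx,du)\,dt$ in $\mathcal M_F(\X\times\U\times[0,T])$.
\end{thm}

The main theorem of \cite{BFMT} is the case $L=1$, $S=\emptyset$, $\theta=\mu=1$, with $\mathcal C$ made of singletons and $\pi_{x_0}$ a Dirac mass. We do not treat communities that settle on a cycle or on a more complicated attractor.

\begin{rem}
Let us point out some consequences of \eqref{eff}--\eqref{V}.
\begin{itemize}
\item The effective parameters $\bar b$ and $\bar\sigma$ are the same for all groups $g\geq1$. They do not depend on $\rho^g_K$, which may be barely larger than $1/T_K$ or equal to $1/2$.
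\item They do depend on mating. If $a(x,x')=b(x')$, then $\alpha_x$ is the frequency of the trait $x$ and $\bar\sigma=2\bar b/\sum_x\hn_x$. If $a\equiv1$, then $\alpha_x$ is proportional to $\hn_x/b(x)$. Two populations with identical trait dynamics can thus have different neutral diversity.
\item The groups are in linkage equilibrium. The dependence between loci found in \cite{BS} at the end of a sweep disappears in a time $o(T_K)$, unless the loci belong to the same group.
\item If $K^{-2}\ll p_K\ll1/(K\log K)$ and $T_K=1/(Kp_K)$, then $\theta=0$. Genetic drift disappears and all fluctuations come from the sweeps. This is an eco-evolutionary form of Gillespie's pseudohitchhiking model \cite{Gil}.
\item Without recombination, the resampling rate of a trait $x$ is $2\theta b(x)/\hn_x$, as in \cite{Lep}. The formulas outlined in Section 3.5 of the arXiv version of \cite{BFMT} have the total density in the denominator instead of $\hn_x$.
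\end{itemize}
\end{rem}

\subsection{The example of Dieckmann and Doebeli}

The simulations of \cite{BFMT} use the following model, adapted from \cite{DD}:
\begin{equation}\label{DD}
\X=[-1,1],\qquad b(x)=e^{-x^2/2\sigma_b^2},\qquad d\equiv0,\qquad c(x,y)=e^{-(x-y)^2/2\sigma_C^2}.
\end{equation}
For $x\neq0$, the trait $x$ and any trait close to $-x$ can invade each other. So invasion does not imply fixation, and the theorem of \cite{BFMT} does not apply. Theorem \ref{thm:main} does.

\begin{prop}
If $\sigma_b\neq\sigma_C$, the model \eqref{DD} satisfies Assumption \ref{H3} with a family $\mathcal C$ that contains every singleton.
\end{prop}

\begin{proof}
We start with a classical Lyapunov argument (see \cite{CJR}). On a finite set of traits the Gaussian matrix $c$ is positive definite, so $b\cdot n-\frac12n\cdot cn$ has a unique maximizer $n^*\neq0$ over $n\geq0$. The vector $f^*=b-cn^*$ is nonpositive and vanishes on the support of $n^*$. Along a positive solution of \eqref{LV},
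$$\frac d{dt}\sum_x(n_x-n^*_x\log n_x)=n\cdot f^*-(n-n^*)\cdot c(n-n^*).$$
Hence $\int_0^\infty|n-n^*|^2dt<\infty$, and $n\to n^*$ because $n$ and $\dot n$ are bounded. The support of $n^*$ is a stable community, since on it $-\mathrm{diag}(n^*)c$ is similar to a negative definite matrix.

It remains to obtain the strict inequality (b). For a finite set $\bz$ and $z\notin\bz$, put
$$\tilde f(z;\bz)=b(z)-c(z,\bz)\,c(\bz,\bz)^{-1}b(\bz),\qquad\tilde f(z;\emptyset)=b(z).$$
This equals $f(z;\bz)$ when $\bz$ is stable. Call $\bx$ generic if $\tilde f(z;\bz)\neq0$ for all $\bz\subset\bx$ and $z\in\bx\setminus\bz$. Singletons are generic, and so are subsets of generic sets. Let $\mathcal C$ be the family of generic stable communities. It suffices to show that if $\bx$ is generic, then so is $\bx\cup\{y\}$ for almost every $y$.

Let $\bz\subset\bx$. The function $y\mapsto\tilde f(y;\bz)$ is analytic on $\R$. If it were identically zero, $e^{ky^2}$ would be a finite linear combination of functions $e^{sy}$, with $k=(\sigma_C^{-2}-\sigma_b^{-2})/2\neq0$. This is impossible. For $z\in\bx\setminus\bz$, the function $y\mapsto\tilde f(z;\bz\cup\{y\})$ is a ratio of analytic functions on $\R$, and tends to $\tilde f(z;\bz)\neq0$ as $y\to\infty$. Each of these finitely many functions therefore has at most countably many zeros.
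\end{proof}

\subsection{Corollary: a Wright-Fisher process with partial sweeps}

Take one locus with alleles $0$ and $1$, inherited from the father with probability $\rho_K$. The allele $i$ mutates with probability $q_i/T_K$ at each birth. The case $G_0=\emptyset$, $r=1$ of Theorem \ref{thm:main} reads as follows.

\begin{cor}
Suppose that $T_K\rho_K\to\infty$ and $\rho_K\log K\to\lambda\in[0,\infty]$. In the limit, the allele $1$ has the same frequency $W_t$ within all resident traits. Between invasions,
$$dW_t=\bar b(\bX_t)\big(q_0(1-W_t)-q_1W_t\big)dt+\sqrt{\theta\,\bar\sigma(\bX_t)\,W_t(1-W_t)}\,dB_t,$$
where $B$ is a Brownian motion. When $y$ invades $\bx$, the frequency $W$ jumps to $(1-w)W+w$ with probability $W$, and to $(1-w)W$ otherwise, where $w=\alpha_y(\bx')e^{-\lambda b(y)/f(y;\bx)}$.
\end{cor}

Each invasion multiplies the expected heterozygosity by $1-w^2$. If invasion implies fixation, then $\alpha_y(\bx')=1$ and $w$ is the factor obtained for one sweep in \cite{Sm}. In that case the limit found in \cite{BFMT} remains valid for all $\rho_K=o(1/\log K)$. With coexistence, recombination is already visible when $\rho_K$ is of order $1/T_K$.

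\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first express the moments of the limit through a dual genealogy. We then list the properties of the trait history that we need, and fix a sequence of histories which has them. Given these histories, we show that the ancestry of a sample converges to the dual, first across an invasion and then between invasions. Marker mutations are added at the end.

By conditioning on $\nu^K_0$, we may take the initial conditions deterministic. We fix a horizon $T$. The letter $C$ denotes constants that do not depend on $K$, and ``with high probability'' means with probability tending to $1$.

\subsection{Dual description of the limit}\label{sec:dual}

Let $\omega$ be the trait path of Definition \ref{def:limit} on $[0,T]$. It consists of the invasion times $0<\tau_1<\dots<\tau_J<T$, the traits $z_j$ and $y_j$ of the mothers and mutants, and the communities $\bx_0,\dots,\bx_J$. Fix $\omega$, times $t_1,\dots,t_n\in(0,T)$ different from the $\tau_j$, and traits $x_k\in\bX_{t_k}$. The $t_k$ need not be distinct.

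A \emph{gene} is a pair $(k,\ell)$ with $1\leq k\leq n$ and $1\leq\ell\leq L$. For a set $B$ of genes, let $B_\ell=\{k:(k,\ell)\in B\}$. A \emph{reduced configuration} is a family of disjoint blocks of genes, in which each block $B$ has a compartment $i(B)$ and involves only loci of $G_{g(i(B))}$. Empty blocks are always discarded.

The dual process $\zeta_t$ is a structured ancestral recombination graph \cite{GM}. It runs from $t=T$, where it is empty, down to $t=0$. At time $t_k$ we add the block $\{k\}\times G_0$ in compartment $x_k$, and the block $\{k\}\times G_g$ in compartment $g$ for each $g\geq1$. The moves are the following, with the parameters of the current community.
\begin{enumerate}
\item[(D1)] Each pair of blocks in compartment $i$ merges at rate $\sigma_i$.
\item[(D2)] For each block in compartment $i$, at rate $\beta_i\gamma_{g(i)}(S)\kappa(i,j)$, its genes at loci of $S$ leave it and form a block in compartment $j$.
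\item[(D3)] At the invasion of $y$ with a mother of trait $z$, the blocks of compartment $y$ merge and move to compartment $z$. Each block of a compartment $g\geq1$ is marked independently with probability $w_g$, and the marked blocks of each compartment merge.
\end{enumerate}
For a nonempty $D\subset\{1,\dots,n\}$, the length of the branch ancestral to $D$ at locus $\ell$ is
$$Y_{\ell,D}=\int_0^T\sum_{B\in\zeta_t}\beta_{i(B)}\ind_{B_\ell=D}\,dt.$$
Genes of the same locus never separate once they have merged. For each $\ell$, the nonempty sets $B_\ell$ visited by the dual thus form a forest under inclusion, whose leaves are the singletons. Given $\varphi_k=\bigotimes_\ell\varphi_{k,\ell}$, with continuous factors bounded by $1$, define along this forest
\begin{equation}\label{tree}
\phi_{\ell,\{k\}}=P^\ell_{Y_{\ell,\{k\}}}\varphi_{k,\ell},\qquad\phi_{\ell,D}=P^\ell_{Y_{\ell,D}}\prod_{D'\text{ child of }D}\phi_{\ell,D'},\qquad\phi_B=\bigotimes_\ell\phi_{\ell,B_\ell},
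\end{equation}
with $\phi_{\ell,\emptyset}=1$. Removing an intermediate vertex of length zero does not change the result. So for each value of $\zeta_0$, the functions $\phi_B$, $B\in\zeta_0$, depend only on $Y$. They are continuous in $Y$ for the uniform norm, on a finite union of closed cones, one for each choice of forests.

\begin{prop}\label{prop:dual}
The martingale problem of Definition \ref{def:FV} is well posed. Moreover, with $\Pi_t(x)=F^x_t\otimes F^1_t\otimes\dots\otimes F^r_t$,
\begin{equation}\label{duality}
\E\Big(\prod_{k=1}^n\langle\Pi_{t_k}(x_k),\varphi_k\rangle\,\Big|\,\omega\Big)=\E\prod_{B\in\zeta_0}\langle F^{i(B)}_0,\phi_B\rangle.
\end{equation}
\end{prop}

\begin{proof}
The argument is the usual one for Fleming-Viot processes \cite{EK93}. It\^o's formula associates with Definition \ref{def:FV} an operator $\mathcal L$ on the polynomials $H$ in the variables $\langle F^i,\phi\rangle$. These are dense among continuous functions on the compact state space, and $\mathcal L1=0$. The mutation and recombination terms of $\mathcal LH(F)$ are one-sided derivatives of $H$ along curves of probabilities issued from $F$. The resampling term of compartment $i$ is
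$$\sigma_i\lim_{\eps\to0}\eps^{-2}\int\big[H(\dots,(1-\eps)F^i+\eps\delta_u,\dots)-H(F)\big]F^i(du).$$
All terms are nonpositive at a maximum of $H$. This positive maximum principle gives a c\`adl\`ag solution \cite[Theorem 4.5.4]{EK}. For $Z=\langle F^i,\phi\rangle$ and $|v|\leq\|\phi\|_\infty$, we have $|\mathcal L(Z-v)^2|\leq C$ and $|\mathcal L(Z-v)^4|\leq C(Z-v)^2$. Hence $\E(Z_{t+h}-Z_t)^4\leq Ch^2$, and the solution is continuous.

Now take any solution, a reduced configuration $\zeta$, and a test function $\psi_B$ for each block. Put $U_t(\zeta,\psi)=\E\prod_B\langle F_t^{i(B)},\psi_B\rangle$. Let $\mathsf P_s\psi$ be obtained by applying $P^\ell_{\beta_{i(B)}s}$ to the factor $\ell$ of each $\psi_B$. Let (D1) act on $\psi$ by multiplying two functions, and (D2) by separating the factors of one function. Write $\bar q$ for the total rate of these moves from $\zeta$. It\^o's formula for $s\mapsto e^{-\bar q(t-s)}\prod_B\langle F^{i(B)}_s,(\mathsf P_{t-s}\psi)_B\rangle$ gives
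$$U_t(\zeta,\psi)=e^{-\bar qt}U_0(\zeta,\mathsf P_t\psi)+\int_0^te^{-\bar qs}\sum_{\text{moves }\Gamma}\mathrm{rate}(\Gamma)\,U_{t-s}\big(\Gamma(\zeta,\mathsf P_s\psi)\big)ds.$$
By density, this identity extends to continuous factors. The rates are bounded, so iterating it expresses $U_t$ as an expectation over the dual. The same computation applies conditionally on the past, which gives uniqueness and the Markov property. At an invasion, expanding the product $\prod_B\langle F^{i(B)},\psi_B\rangle$ with \eqref{jump} and integrating over $v^0,\dots,v^r$ gives (D3). Formula \eqref{duality} follows by conditioning successively at the times $t_k$ and $\tau_j$.
\end{proof}

\subsection{The trait history in the time scale $T_K$}

The \emph{trait history} $\omega_K$ is the list of births and deaths in $[0,TT_K]$, with their times and the traits of the dying individuals, the mothers and the newborns. It does not record which individuals are involved, nor anything about the fathers. Almost surely every mutant trait is new. A birth without trait mutation is called \emph{ordinary}.

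For a birth $e$, let $t(e)$ be its time, $x_e$ the trait of the newborn, and $N_e=N_{x_e}(t(e))$ the size of its class just after the birth. For an interval $I$, set
$$\Lambda_x(I)=\sum_{e\text{ ordinary},\ t(e)\in I,\ x_e=x}\frac1{N_e}.$$

Consider a deterministic sequence $(\omega_K)$. A sequence of intervals $I_K$ is \emph{$\bx$-quiet} if the following conditions hold, where $N_*$ counts the individuals with traits outside $\bx$.
\begin{enumerate}
\item[(Q1)] Uniformly on $I_K$, $N_*/K\to0$ and $N_x/K\to\hn_x(\bx)$ for $x\in\bx$.
\item[(Q2)] For $x\in\bx$, $\Lambda_x(I)-b(x)|I|\to0$ uniformly over intervals $I\subset I_K$ of length $|I|\leq1$.
\item[(Q3)] $K^{-2}\sum_{t(e)\in I_K,\ x_e\in\bx}N_*(t(e))\to0$.
\end{enumerate}

\begin{defi}\label{def:follow}
The sequence $(\omega_K)$ \emph{follows} $\omega$ if the population size is $O(K)$ uniformly on $[0,TT_K]$ and if, for large $K$, there are times $s_{j,0}<s_{j,1}<s_{j,2}<s_{j,3}$, $1\leq j\leq J$, with the following properties. For $0\leq j\leq J$ the intervals $[s_{j,3},s_{j+1,2}]$ are $\bx_j$-quiet, where $s_{0,3}=0$ and $s_{J+1,2}=TT_K$. For $1\leq j\leq J$, writing $s_i=s_{j,i}$, $\bx=\bx_{j-1}$, $y=y_j$ and $z=z_j$:
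\begin{enumerate}
\item[(I1)] $s_0/T_K\to\tau_j$ and $s_3-s_0=O(\log K)$. The first individual with trait $y$ is born at $s_0$, of a mother with trait $z$. Only the traits of $\bx\cup\{y\}$ are present during $[s_0,s_3]$.
\item[(I2)] $N_x\geq(\log K)^2$ on $[s_1,s_3]$ for all $x\in\bx\cup\{y\}$.
\item[(I3)] $\Lambda_y((s_0,s_1])=o(\log K)$, \ $\Lambda_y((s_1,s_2])\sim\dfrac{b(y)}{f(y;\bx)}\log K$, \ and $\Lambda_x((s_2,s_3])=o(\log K)$ for all $x\in\bx\cup\{y\}$.
\end{enumerate}
\end{defi}

The mutant becomes established during $[s_0,s_1]$ and grows exponentially during $[s_1,s_2]$. The community changes during $[s_2,s_3]$. The decline of the eliminated traits belongs to the next quiet interval.

\begin{prop}\label{prop:trait}
Let $\Phi_K$ and $\Phi$ be uniformly bounded measurable functionals. Suppose that for almost every $\omega$, $\Phi_K(\omega_K)\to\Phi(\omega)$ along every sequence or subsequence of histories that follows $\omega$. Then, for the random trait history and the random trait path, $\E\,\Phi_K(\omega_K)\to\E\,\Phi(\omega)$.
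\end{prop}

This is a pathwise version of the convergence theorem of \cite{CM}, and is proved in the appendix. From now on we fix a sequence $(\omega_K)$ that follows $\omega$, and probabilities are conditional on $\omega_K$.

\subsection{The ancestral chain}

For each $k$, draw independently a uniform individual among those with trait $x_k$ at time $T_Kt_k$. For $s\geq0$, partition the genes $(k,\ell)$ such that $T_Kt_k\geq s$ according to the individual who carries their ancestor at time $s$. Label each block by the trait of this carrier, and call $\xi^K_s$ the labelled partition.

\begin{lem}\label{lem:markov}
As $s$ decreases, $\xi^K_s$ is a Markov chain. Apart from the sampling times, it moves only at births. At a birth $e$, each block with label $x_e$ is carried by the newborn with probability $1/N_e$, and these events are disjoint. If one occurs, a uniform mother with the recorded trait, a father and a set $S$ are drawn as in Assumption \ref{H1}. The genes of the block at loci of $S$ go to the father, the others to the mother, and they join any genes carried by that parent. Given the chain, the carriers at time $0$ form a uniform sample without replacement within each trait.
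\end{lem}

\begin{proof}
Number the individuals of each trait uniformly at random, independently at time $0$ and after each event. The rates depend only on the traits. Hence, given $\omega_K$, the numbers of the dying individual or of the parents, the set $S$ and the renumbering are independent from one event to another, and have the stated laws. They are also independent of the initial numbering. The numbers of the carriers therefore form a Markov chain in reversed time. Its transitions are invariant under permutations within each trait, which gives the lemma.
\end{proof}

Let $T_KY^K_{\ell,D}$ be the number of births at which the newborn carries a block $B$ with $B_\ell=D$. To compute the Laplace transform of $Y^K$, fix numbers $\chi_{\ell,D}\geq0$, with $\chi_{\ell,\emptyset}=0$, and put $\chi(B)=\sum_\ell\chi_{\ell,B_\ell}$. Whenever a newborn carries a block $B$, we \emph{kill} the chain with probability $1-e^{-\chi(B)/T_K}$. Likewise we kill the dual at rate $\sum_B\beta_{i(B)}\chi(B)$. Given the trajectories, the probabilities of survival are $e^{-\chi\cdot Y^K}$ and $e^{-\chi\cdot Y}$. Killing is in force in Sections \ref{sec:inv} and \ref{sec:quiet}.

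The \emph{reduction} $\bar\xi$ of a labelled partition $\xi$ is obtained by cutting each block along the linkage groups. A piece in $G_0$ is put in the compartment given by its label. A piece in $G_g$, $g\geq1$, is put in compartment $g$ and its label is forgotten. Killing counts as a jump of the reduction to a cemetery state. We say that $\xi$ is \emph{split} if each block involves only one group. Its blocks are then called \emph{tight} (group $0$) or \emph{loose} (other groups). For a reduced configuration $\zeta$, let $\sm^{\bx}_\zeta$ be the law of the split partition with reduction $\zeta$ whose loose blocks have independent labels of law $\alpha(\bx)$.

We compare $\xi^K$ with the following \emph{free chain} on split partitions. It is never killed and its tight blocks never move. At an ordinary birth $e$, each loose block of group $g$ with label $x_e$ draws a father with probability $\rho^g_K/N_e$, and takes his trait as its label. Different blocks do so independently.

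\begin{lem}\label{lem:free}
For an ordinary birth $e$, let $\epsilon_e=C(N_e^{-2}+N_e^{-1}T_K^{-1})$ with $C$ large enough. From any state, the probability that two blocks meet or that the reduction jumps at $e$ is at most $\epsilon_e$. From a split state, the transitions of $\xi^K$ and of the free chain at $e$ differ by at most $\epsilon_e$ in total variation. Neither chain moves at $e$ if no block has label $x_e$.
\end{lem}

\begin{proof}
There are at most $nL$ blocks, so the newborn carries one with probability at most $C/N_e$. A given individual is one of the parents with probability at most $C/N_e$, because $N_e\geq2$ and $a$ is bounded above and below. Killing, and the event that $S\cap G_g\in\mathcal S_g$ for some $g$, have probability $O(1/T_K)$. Outside these events, the piece in $G_0$ goes to the mother and each other piece goes as a whole to one parent, who is the father when $S\supset G_g$. The reduction is then unchanged and, from a split state, the move is that of the free chain. Finally, two blocks of the free chain draw a father at the same birth with probability at most $C/N_e^2$.
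\end{proof}

We shall often use two facts about an $\bx$-quiet interval. First, say that an \emph{exit} occurs when a gene with label in $\bx$ takes a label outside $\bx$. At a birth $e$ with $x_e\in\bx$, this has probability at most $CN_*(t(e))/K^2$. By (Q3), for either chain,
\begin{equation}\label{exit}
\P(\text{an exit occurs in the quiet interval})\to0.
\end{equation}
Second, by (Q1) and (Q2), a subinterval $I$ of length at most $h$, with $h\geq1$, contains $O(Kh)$ births with $x_e\in\bx$. Since $T_K=O(K)$, these births satisfy
\begin{equation}\label{slow}
\epsilon_e\leq\frac C{KT_K},\qquad\sum_{t(e)\in I,\ x_e\in\bx}\epsilon_e\leq\frac{Ch}{T_K}.
\end{equation}

\subsection{Marker ancestry during the invasion of a mutant trait}\label{sec:inv}

We use the notation of (I1)--(I3), and write $\bx'$ for the community after the invasion.

\begin{prop}\label{prop:inv}
Start the chain at time $s_3$ with law $\sm^{\bx'}_\zeta$. With high probability, just before time $s_0$ it is alive and all its labels are in $\bx$. The law of its reduction at that time converges to the image of $\zeta$ under the move \textup{(D3)}.
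\end{prop}

\begin{proof}
By (Q2), (I1) and (I3), $\sum_x\Lambda_x((s_1,s_3])=O(\log K)$. Together with (I2), this gives
$$\sum_{t(e)\in(s_1,s_3]}\epsilon_e\leq C\log K\Big(\frac1{(\log K)^2}+\frac1{T_K}\Big)\to0.$$
By Lemma \ref{lem:free} we may use the free chain on $(s_1,s_3]$. The blocks are then independent, and the tight ones keep their labels.

Consider a loose block of group $g$. The interval $(s_1,s_2]$ is $\bx$-quiet. On it, a label in $\bx$ stays in $\bx$ with high probability by \eqref{exit}, and a father has trait $y$ with probability $o(1)$ by (Q1). Up to an event of vanishing probability, the block thus has label $y$ at $s_1$ if and only if it has label $y$ at $s_2$ and draws no father in between. Given the label $y$ at $s_2$, the latter event has probability
$$\prod_{t(e)\in(s_1,s_2],\ x_e=y}\Big(1-\frac{\rho^g_K}{N_e}\Big)\ \longrightarrow\ \exp\Big(-\frac{\lambda_gb(y)}{f(y;\bx)}\Big),$$
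by (I2) and (I3). If $\lambda_g=\infty$, this limit is $0$ and the label at $s_2$ is irrelevant. If $\lambda_g<\infty$, the block moves during $(s_2,s_3]$ with probability at most $\rho^g_K\sum_x\Lambda_x((s_2,s_3])\to0$. Its label at $s_2$ is then $y$ with probability $\alpha_y(\bx')+o(1)$. In both cases the label at $s_1$ is $y$ with probability $w_g+o(1)$.

It remains to cross $[s_0,s_1]$. By \eqref{exit} and \eqref{slow}, with high probability the births with $x_e\in\bx$ cause neither an exit nor a jump of the reduction. With high probability, the genes with label $y$ at $s_1$ belong to $G_0$ or to groups with $\lambda_g<\infty$. At a birth, such a gene comes from the father with probability $O(1/\log K)$, and killing has probability $O(1/T_K)$. While its label is $y$, the gene is carried by a newborn at most $1+\Lambda_y((s_0,s_1])=o(\log K)$ times on average. So with high probability there is no killing, and all these genes follow maternal lines. They reach the first mutant, who is the only individual with trait $y$ at time $s_0$, and then its mother. She has trait $z$, and carries another block with probability $O(1/K)$. Cutting her block along the linkage groups gives exactly (D3).
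\end{proof}

\subsection{Marker ancestry in a resident community}\label{sec:quiet}

In this section all intervals are contained in an $\bx$-quiet sequence of intervals, and we write $\sm_\zeta=\sm^\bx_\zeta$. By Assumption \ref{H2}(iii), we can choose $h_K\to\infty$ with $h_K=o(T_K)$, such that $h_K\rho^g_K\to\infty$ for $g\geq1$ and $h_K\rho_K(\ell,\ell')\to\infty$ for loci in different groups.

\begin{lem}\label{lem:mix}
Start the chain at time $s$ from a state $\xi$ with labels in $\bx$. With high probability, there is no exit and no jump of the reduction in $(s-h_K,s]$. The law of $\xi^K_{s-h_K}$ converges to $\sm_{\bar\xi}$. Both statements are uniform in $s$ and $\xi$.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem:free}, \eqref{exit} and \eqref{slow}, which also show that with high probability no two blocks meet.

Consider two genes of one block, at loci $\ell$ and $\ell'$ of different groups. If their carrier at the end of a unit interval $I$ has trait $x$, it was born in $I$ with probability at least $1-e^{-\Lambda_x(I)}\geq1/C$. At this birth the two genes go to distinct individuals with probability at least $\rho_K(\ell,\ell')/2$. So they stay together throughout $(s-h_K/2,s]$ with probability at most $(1-\rho_K(\ell,\ell')/C)^{\lfloor h_K/2\rfloor}+o(1)\to0$. The state at time $s-h_K/2$ is therefore split with high probability, and we may use the free chain on the remaining half.

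Consider a loose block of group $g$, and let $\rho=\rho^g_K$. Restricted to $\bx$, the transition matrix of its label at a birth with $x_e=x$ is $\mathrm{Id}+\rho N_e^{-1}\Delta_e$. Only the row $x$ of $\Delta_e$ is nonzero, and by (Q1) its entries are $\kappa(x,x')-\ind_{x=x'}+o(1)$. Fix $\delta>0$. On an interval $I$ of length $\delta/\rho$, (Q2) gives
$$|\rho\Lambda_x(I)-\delta b(x)|\leq\rho\,(1+\delta/\rho)\,o(1)\to0.$$
The product of the matrices over $I$ is thus $\mathrm{Id}+\delta Q+O(\delta^2)+o(1)$. Letting $K\to\infty$ and then $\delta\to0$, we see that the product over an interval of length $M/\rho$ converges to $e^{MQ}$, for every $M$. Since $\rho h_K\to\infty$, this applies to the last $M/\rho$ time units crossed by the chain. All rows of $e^{MQ}$ tend to $\alpha$ as $M\to\infty$, so the final label has asymptotic law $\alpha$. The blocks of the free chain are independent, which ends the proof.
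\end{proof}

Let $\sq$ be the rate matrix of the dual in the community $\bx$, made of (D1), (D2) and killing.

\begin{prop}\label{prop:quiet}
Let $(s-s')/T_K\to t>0$, and start the chain at time $s$ from a state $\xi$ with labels in $\bx$. Then, for every labelled partition $\xi'$,
$$\P(\xi^K_{s'}=\xi')\to\sum_\zeta e^{t\sq}(\bar\xi,\zeta)\,\sm_\zeta(\xi').$$
\end{prop}

\begin{proof}
By \eqref{exit} we may stop the chain at the first exit and consider only the births with $x_e\in\bx$. For $\zeta'\neq\bar\xi$, let $\sr_e(\xi,\zeta')$ be the probability that, from the state $\xi$, the reduction jumps to $\zeta'$ at the birth $e$. By \eqref{slow}, $\sr_e\leq C/(KT_K)$.

\emph{Step 1: averaged rates.} We claim that for an interval $I$ with $|I|/T_K\to\delta$, and $\zeta'\neq\zeta$,
\begin{equation}\label{avg}
\sum_{t(e)\in I}\ \sum_\xi\sm_\zeta(\xi)\,\sr_e(\xi,\zeta')\to\delta\,\sq(\zeta,\zeta').
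\end{equation}
Given that the newborn carries a block, three independent events have probability $O(1/T_K)$: killing; $S\cap G_g\in\mathcal S_g$; and a coincidence between the two parents or between a parent and another carrier. The cases where two of them occur contribute $O(1/T_K)$ to the sum, so we treat them separately.

By (Q2), $\Lambda_x(I)/T_K\to\delta b(x)$. For a block $B$ with label $x$, killing therefore contributes $\delta b(x)\chi(B)$ in the limit. The transfer of the loci $S\in\mathcal S_g$ to a father with trait $x'$ contributes $\delta b(x)\gamma_g(S)\kappa(x,x')$. For a tight block these are the required rates. For a loose block the reduction forgets $x'$, and the average over $x\sim\alpha$ replaces $b(x)$ by $\bar b$, as required.

Now take two blocks of the same group $g$, with labels $x$ and $x'$. Put $\rho=\rho^g_K$ if $g\geq1$ and $\rho=0$ if $g=0$. When the newborn carries the first block, this block goes to the carrier of the second with probability
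$$\frac{(1-\rho)\ind_{x=x'}+\rho\,\kappa(x,x')+o(1)}{K\hn_{x'}}.$$
Either block may be that of the newborn. For tight blocks the contribution is thus $2\delta\theta\,\ind_{x=x'}b(x)/\hn_x$. For loose blocks it is, up to $o(1)$,
$$2\delta\theta\sum_{x'}\frac{\alpha_{x'}}{\hn_{x'}}\sum_x\alpha_xb(x)\big[(1-\rho)\ind_{x=x'}+\rho\,\kappa(x,x')\big].$$
By \eqref{alpha}, the inner sum equals $\alpha_{x'}b(x')$ whatever the value of $\rho$, and we obtain $\delta\theta\bar\sigma$. A meeting of blocks of different groups leaves the reduction unchanged. This proves \eqref{avg}.

\emph{Step 2: a short interval.} Start the chain at the right end of such an interval $I$, with $\delta>0$, from any state with labels in $\bx$ and reduction $\zeta$. By \eqref{slow}, the reduction jumps at least once with probability $O(\delta)$, and at least twice with probability $O(\delta^2)$. Let $\Omega_e$ be the event that the chain reaches time $t(e)$ without exit and without a jump of the reduction. The first jump leads to $\zeta'$ with probability
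$$\sum_{t(e)\in I}\E\big(\ind_{\Omega_e}\,\sr_e(\xi^K_{t(e)},\zeta')\big).$$
The births within $h_K$ of the right end contribute $O(h_K/T_K)\to0$. For the others, apply Lemma \ref{lem:mix} from time $t(e)+h_K$. It shows that the law of $\xi^K_{t(e)}$ restricted to $\Omega_e$ is within $O(\delta)+o(1)$ of $\sm_\zeta$ in total variation. With \eqref{slow} and \eqref{avg}, we conclude that the reduction at the left end of $I$ equals $\zeta'$ with probability
$$\ind_{\zeta=\zeta'}+\delta\,\sq(\zeta,\zeta')+O(\delta^2)+o(1),$$
uniformly in the starting state. The case $\zeta'=\zeta$ follows by taking the complement.

\emph{Step 3.} Cut $(s'+h_K,s]$ into $k$ equal intervals. By the Markov property and Step 2, the reduction at time $s'+h_K$ has law $(\mathrm{Id}+t\sq/k)^k(\bar\xi,\cdot)+O(1/k)+o(1)$. Let $K\to\infty$, then $k\to\infty$, and apply Lemma \ref{lem:mix} on $(s',s'+h_K]$.
\end{proof}

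\subsection{Conclusion}

We return to the chains without killing. Given the dual process, let $\xi_0$ have law $\sm^{\bx_0}_{\zeta_0}$. The next statement is the convergence of the genealogical trees of the sample, jointly at all loci.

\begin{prop}\label{prop:gen}
If $(\omega_K)$ follows $\omega$, then $(\xi^K_0,Y^K)$ converges in law to $(\xi_0,Y)$.
\end{prop}

\begin{proof}
Remove from $[0,TT_K]$ the sampling times and the intervals $[s_{j,0},s_{j,3}]$. What remains is a finite union of quiet intervals, with lengths of exact order $T_K$. Proposition \ref{prop:quiet} applies to each of them. In particular, the chain reaches $s_{j,3}$ with a law close to a mixture of the $\sm^{\bx_j}_\zeta$, so that Proposition \ref{prop:inv} applies to $[s_{j,0},s_{j,3}]$. At a sampling time, the sampled individuals are distinct from each other and from the current carriers with probability $1-O(1/K)$. The reduction then receives the same new blocks as the dual. By the Markov property, the law of the killed chain at time $0$ converges. That is, for all $\chi\geq0$ and all $\xi$,
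$$\E\big(e^{-\chi\cdot Y^K}\ind_{\xi^K_0=\xi}\big)\to\E\big(e^{-\chi\cdot Y}\ind_{\xi_0=\xi}\big).$$
The continuity theorem for Laplace transforms gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi^K_t(x)$ be the empirical distribution of the markers of the individuals with trait $x$ at time $t$, and let $x(B)$ be the label of a block $B$. Given the ancestry, marker mutations are independent over births and loci. Sampling at time $0$ with or without replacement makes a difference $O(1/K)$. Hence Lemma \ref{lem:markov} gives
$$\E\Big(\prod_{k=1}^n\langle\pi^K_{T_Kt_k}(x_k),\varphi_k\rangle\,\Big|\,\omega_K\Big)=\E\prod_{B\in\xi^K_0}\langle\pi^K_0(x(B)),\phi^K_B\rangle+O(1/K),$$
where $\phi^K_B$ is defined by \eqref{tree}, with the kernel $P_{K,\ell}$ iterated $T_KY^K_{\ell,D}$ times in place of $P^\ell_{Y_{\ell,D}}$.

When the lengths stay bounded, the functions in \eqref{tree} range over a compact set of continuous functions. All the operators are contractions. By Assumption \ref{H2}(ii) and induction along the forests, $\|\phi^K_B-\phi_B\|_\infty\to0$ uniformly over bounded lengths. Moreover $\pi^K_0(x)\to\pi_x$ weakly, hence uniformly on compact sets of functions. By Proposition \ref{prop:gen}, the right-hand side above converges to
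$$\E\prod_{B\in\xi_0}\langle\pi_{x(B)},\phi_B\rangle=\E\prod_{B\in\zeta_0}\langle F_0^{i(B)},\phi_B\rangle,$$
where we have integrated the independent labels of the loose blocks. This is the moment \eqref{duality}.

Such moments determine convergence in law of random probabilities on the compact space $\U$. With (Q1), we deduce that the law of $(\nu^K_{T_Kt_k})_{k\leq n}$ given $\omega_K$ converges to the law of $(V_{t_k})_{k\leq n}$ given $\omega$, provided no $t_k$ is an invasion time. The total mass is bounded along $(\omega_K)$. By Fubini's theorem and dominated convergence, the joint conditional moments of the variables $\int_0^T\langle\nu^K_{T_Kt},\psi(\cdot,t)\rangle dt$, with $\psi\in C(\X\times\U\times[0,T])$, converge as well. So does the conditional law of the occupation measure.

Fixed times are almost surely not invasion times. It remains to apply Proposition \ref{prop:trait}, taking for $\Phi_K$ the conditional expectation of a bounded continuous function of $(\nu^K_{T_Kt_k})_{k\leq n}$ or of the occupation measure.
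\end{proof}

\appendix
\section{Estimates for the trait process}

We prove Proposition \ref{prop:trait}. The method is the decomposition of an invasion into three phases, due to \cite{Ch,CM}. We give the details because we also need to count births. Probabilities are no longer conditional on $\omega_K$, and $|\cdot|$ is the $\ell^1$ norm.

\begin{lem}\label{lem:stab}
Let $\bx$ be a stable community and $v(t)=(N_x(t)/K-\hn_x(\bx))_{x\in\bx}$. There is a constant $C_0$ with the following property. If $\eps=\eps_K\to0$, $\eps\geq K^{-1/4}$ and $|v(0)|\leq\eps$, then with high probability $|v|\leq C_0\eps$ up to time $K^2\wedge\inf\{t:N_*(t)>2\eps K\}$. This is uniform in the initial state.
\end{lem}

\begin{proof}
Let $\mathsf J$ be the Jacobian matrix of \eqref{LV} at $\hn(\bx)$. There is a positive definite quadratic form $H$ with $\nabla H(v)\cdot\mathsf Jv\leq-|v|^2$. While $N_*\leq2\eps K$ and $|v|$ is small, the drift of $v$ is $\mathsf Jv+O(|v|^2+\eps)$. The drift of $H(v)$ is then at most $-|v|^2/2+C\eps^2$. Choose $C_1$ so large that $H(v(0))\leq C_1\eps^2$ and that this drift is at most $-\eps^2$ on the shell $C_1\eps^2\leq H\leq2C_1\eps^2$.

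While $H\leq2C_1\eps^2$, it makes jumps of size $O(\eps/K)$ at rate $O(K)$. So for a small fixed $\eta>0$, the drift of $e^{\eta KH}$ is nonpositive on the shell, and at most $CKe^{\eta KC_1\eps^2}$ where $H<C_1\eps^2$. By optional stopping, $H$ exceeds $2C_1\eps^2$ in the period considered with probability at most $(1+CK^3)e^{-\eta C_1K\eps^2}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trait}]
\emph{Step 1: a coupling.} Attach to each initial trait, and to the $k$-th mutant for each $k$, two independent Poisson measures on $\R_+\times\N^*\times\R_+$ with unit intensity. Their time is counted from the appearance of the trait. An atom $(t,i,u)$ of the first causes an ordinary birth if $i\leq N_x$ and $u\leq(1-p_K)b(x)$. An atom of the second causes a death if $i\leq N_x$ and $u$ is at most the individual death rate.

Take also independent standard exponential variables $E_k$ and uniform variables $U_k,U'_k$. The $k$-th mutation occurs when the integral of $p_K\sum_xb(x)N_x$ since the previous one reaches $E_k$. The trait $z$ of the mother is chosen by inversion from $U_k$, with weights $b(x)N_x$. The mutant trait is a measurable function of $(z,U'_k)$ with law $m(z,\cdot)$. This constructs $\omega_K$ for every $K$.

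We build $\omega$ from the same variables, with mutation rate $\mu\sum_xb(x)\hn_x$ and weights $b(x)\hn_x$. Given a mutant $y$ in the community $\bx$, let $Z$ be the linear birth and death process driven by its Poisson measures, with $Z_0=1$ and individual rates $b(y)$ and $b(y)-f(y;\bx)$. We declare that $y$ invades if $Z$ survives. This has probability $[f(y;\bx)]_+/b(y)$, in accordance with \eqref{rate}.

Fix $k_0$, condition on $U'_1,\dots,U'_{k_0}$, and work on the event that the limit construction has fewer than $k_0$ mutations before $T$. Only finitely many pairs $(\bx,y)$ can then occur. Since $m$ has a density, almost surely each such $y$ is a new trait, and Assumption \ref{H3} applies to each pair with $f(y;\bx)>0$. Constants are chosen common to all these pairs.

\emph{Step 2: the change of community.} Consider a pair with $f(y;\bx)>0$. By Assumption \ref{H3}(b), $\hn(\bx')$ is asymptotically stable for the system \eqref{LV} on $\bx\cup\{y\}$, whose Jacobian matrix at this point is block triangular. By (a), for small $\eps$ its basin of attraction contains the compact set
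$$\mathcal B_\eps=\big\{n:\ |(n_x-\hn_x(\bx))_{x\in\bx}|\leq C_0\eps,\ \eps\leq n_y\leq2\eps\big\}.$$
So there is a time $t_\eps$ at which all solutions issued from $\mathcal B_\eps$ are within $\eps^2/2$ of $\hn(\bx')$. Their coordinates are bounded away from $0$ on $[0,t_\eps]$.

For fixed $\eps$, with high probability no mutation occurs on $[0,t_\eps]$, and $N/K$ is uniformly close to the solution of \eqref{LV} with the same initial value. This is the law of large numbers \cite[Theorem 11.2.1]{EK}, and it is uniform over starting points in $\mathcal B_\eps$. Thus with high probability $\sqrt K\leq N_x\leq CK$ on $[0,t_\eps]$ for all $x\in\bx\cup\{y\}$, and $|N(t_\eps)/K-\hn(\bx')|\leq\eps^2$. By a diagonal argument this remains true for a sequence $\eps=\eps_K$ tending to $0$ slowly enough. We also require that $t_\eps=o(\log K)$, $\eps\geq1/\log K$ and $|N(0)/K-\hn(\bx_0)|\leq\eps$.

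\emph{Step 3: induction over the mutations.} Start from time $0$, or from a time $s_{j,3}$ at which $N/K$ is within $\eps^2$ of $\hn(\bx)$, where $\bx=\bx_j$. Lemma \ref{lem:stab} applies as long as $N_*\leq2\eps K$, and we stop all processes if its conclusion fails. During this period each trait $z$ has individual growth rate $f(z;\bx)+O(\eps)$, and the total mutation rate is $(\mu\sum_xb(x)\hn_x+o(1))/T_K$. With high probability, no mutation falls within $O(\log K)$ time units after a given stopping time.

The eliminated traits have growth rates below some $-\eta<0$, and their total size is initially at most $\eps^2K$. This size, multiplied by $e^{\eta t}$, is a supermartingale. With high probability it stays below $\eps K$ and vanishes in a time $O(\log K)$. Its integral over time has expectation at most $\eps^2K/\eta$.

The time of the next mutation, divided by $T_K$, converges in probability to that of the limit construction. With high probability the traits of the mother and of the mutant $y$ are the same in both constructions. Let $s_0$ be the time of this mutation and $f=f(y;\bx)$. For a small $\delta>0$, let $Z^\pm$ be driven by the Poisson measures of $y$, with birth rate $[b(y)\pm\delta]_+$ and death rate $b(y)-f\mp\delta$. Then $Z^-\leq Z\leq Z^+$. For large $K$ we also have $Z^-_t\leq N_y(s_0+t)\leq Z^+_t$ as long as $N_*\leq2\eps K$. The probability that $Z^+$ survives while $Z^-$ dies out tends to $0$ with $\delta$. Two cases remain.

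If $Z^+$ dies out, the mutant fails in both constructions. Its lifetime, its maximal size and $\int N_y\,dt$ are bounded by those of $Z^+$, which do not depend on $K$. We pass to the next mutation.

If $Z^-$ survives, the martingales $e^{-(f\pm2\delta)t}Z^\pm_t$ have positive finite limits \cite[Chapter III]{AN}. So there is a random constant $C'$, independent of $K$, such that
$$e^{(f-2\delta)t}/C'\leq N_y(s_0+t)\leq C'e^{(f+2\delta)t}$$
up to the first time $s_2$ at which $N_y\geq\eps K$. Since $\delta$ is arbitrary and $\log(\eps K)\sim\log K$, we get $(s_2-s_0)/\log K\to1/f$ in probability on the event that $Z$ survives. Put $s_1=s_0+\sqrt{\log K}$ and $s_3=s_2+t_\eps$. With high probability $N_y\geq(\log K)^2$ on $[s_1,s_2]$. Before $s_2$ the growth rate of $y$ is at least $f/2$, so Dynkin's formula bounds the expectation of $\int_{s_0}^{s_2}N_y\,dt$ by $4\eps K/f$. At time $s_2$ we have $N/K\in\mathcal B_\eps$. Step 2 applies, and the induction starts again at $s_3$.

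This proves, in probability, the bound $O(K)$ on the population size, (Q1), (I1) and (I2). It also shows that $K^{-1}\int N_*\,dt\to0$ in probability on each interval $[s_{j,3},s_{j+1,2}]$.

\emph{Step 4: counting births.} Stop the process if the population size exceeds $CK$. The sum in (Q3), with its factor $K^{-2}$, has compensator at most $CK^{-1}\int N_*\,dt$. It tends to $0$ in probability by Lenglart's inequality.

The number of ordinary births with trait $x$ has intensity $(1-p_K)b(x)N_x\leq CK$. By the exponential martingale inequality, on a given unit interval it deviates from its compensator by more than $K^{2/3}$ with probability at most $2\exp(-K^{1/3}/C)$. A union bound over $O(K)$ unit intervals, together with (Q1), gives (Q2).

Finally, $\Lambda_x$ has compensator $\int(1-p_K)b(x)N_x/(N_x+1)\,dt$, and the bracket of its martingale part grows at rate at most $b(x)$. By Doob's inequality, this martingale part is $o(\log K)$ in probability, uniformly on $[s_0,s_3]$. With (I2) and the values of $s_1-s_0$, $s_2-s_1$ and $s_3-s_2$, this gives (I3).

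All conditions of Definition \ref{def:follow} thus hold in probability. Every subsequence has a further subsequence along which $(\omega_K)$ almost surely follows $\omega$. Hence $\Phi_K(\omega_K)\to\Phi(\omega)$ in conditional probability on the event fixed in Step 1. We integrate over $U'_1,\dots,U'_{k_0}$ and let $k_0\to\infty$. Since the mutation rate of the limit is bounded, the probability of this event tends to $1$, and the proposition follows.
\end{proof}

\end{document}
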